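\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Drinfeld--Sokolov reduction for difference operators]
{Drinfeld--Sokolov reduction for difference operators.
A short proof in the semisimple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semenov-Tian-Shansky and Sevostyanov showed that the unipotent $q$-gauge
action on a Coxeter cell has a global cross-section, and that the quotient
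inherits a Poisson structure for exactly one r-matrix in a natural family.
We give a short proof of both statements for every semisimple group,
$E_6$ included, and every ordering of the simple roots. The normalizing
gauge transformation is the fixed point of a map, a power of which is
constant. The Poisson statement follows from one identity for the bracket
with a constraint.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a new proof of the main theorem of \cite{SS}, where the
$q$-difference Drinfeld--Sokolov reduction of \cite{FRS} was carried over to
semisimple groups. The theorem has two parts. First, the gauge action of the
unipotent loop group $\cN$ on the cell $\cM$ of a Coxeter element $s$ is
free, and the loop version of Steinberg's section \cite{St} is a
cross-section. Second, $\cM/\cN$ is a Poisson submanifold of the reduced
space precisely when the Cartan part of the r-matrix is the Cayley transform
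of the composition of $s$ with the $q$-shift. We prove both parts.

Most of the difficulty lies in the first part. The argument of \cite{SS}
examines the orbits of $s$ on the roots type by type and leaves out $E_6$.
Uniform proofs of cross-section theorems of this kind came later. Sevostyanov
\cite{Se1} uses positive roots adapted to the Weyl group element. He and
Lusztig \cite{HL}, followed by Malten \cite{Ma}, use the braid monoid. The
shortest argument known to us is that of Nie, Tan and Yu \cite{NTY}, an
induction along a filtration of the unipotent group which exists when the
Weyl group element is convex. To reach an arbitrary Coxeter element they
also need the existence of a convex cyclic shift, which rests on \cite{HN},
and the invariance of the theorem under cyclic shifts, taken from \cite{HL}.

Our proof needs no filtration, no commutator relations, no braids, no change
of Coxeter element and no classification. The Bruhat decomposition turns the
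problem into a fixed point equation $F(n)=n$ on $\cN$. We compute the action
of the iterates $F^k(n)$ on the lowest weight vectors of the fundamental
modules and find that, for large $k$, it does not depend on $n$. This gives
existence, uniqueness and a formula for the solution at once.

The ingredients have a history. Recovering the gauge transformation from
iterated Bruhat factorizations is an idea of \cite[2.8, 3.7]{HL}. The
Coxeter orbits of the fundamental weights were described by Yang and
Zelevinsky \cite[Proposition 1.3]{YZ}. Our Lemma \ref{orbit} is their
statement together with a form of the gluing relations of Francone and
Leclerc \cite{FL1}, which go back to the $q$-Wronskians of Koroteev and
Zeitlin \cite{KZ}; we prove it in full. Zeitlin \cite{Z1} uses successive
Bruhat factorizations and lowest weight vectors to construct Wronskians when
a power of $s$ is the longest element. Cross-section theorems on the
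infinite lattice appear in \cite{FL2,Z2}, and recursive formulas for the
conjugating element by matrix coefficients in \cite[Section 3.6]{Se2}. The
step which we believe to be new is to apply the gluing relations to the
iterates of $F$, before any normal form is known to exist, and to stop in
each fundamental module at its own time.

For the second part we rearrange the computation of \cite{SS} into the single
identity (\ref{key}). The necessity of the condition on the r-matrix
requires a sufficient supply of invariant functions, a point left implicit
in \cite{SS}. We construct them from the vectors that occur in the first
part.

Section 1 fixes the notation and states the cross-section theorem. Section 2
treats the Poisson reduction, for loops and for a periodic lattice. The
cross-section theorem is proved in Section 3, which is independent of
Section 2. The invariant functions are constructed in Section 4.

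\section{Normal form of $q$-difference operators}

Let $G$ be a connected, simply connected complex semisimple group of rank
$l$, with opposite Borel subgroups $B=HN$ and $\bar B=H\bar N$. Gothic
letters denote Lie algebras. Number the simple roots
$\alpha_1,\dots,\alpha_l$ in any order, and let $s_i$ and $\omega_i$ be the
simple reflections and the fundamental weights. Let $V_i$ be the irreducible
module with highest weight $\omega_i$ and highest weight vector $v_i$. We
write $s$ for the Coxeter element $s_1\cdots s_l$ and also for a fixed
representative of it in $G$. Put $N'=N\cap s^{-1}\bar Ns$.

We shall use three textbook facts.
\begin{enumerate}
\item[(a)] The positive roots which $s^{-1}$ makes negative are
\[
\beta_i=s_1\cdots s_{i-1}\alpha_i=(1-s)\omega_i,\qquad i=1,\dots,l
\]
(see \cite[Ch.~VI, \S1, no.~6]{Bou}). They are unitriangular in the simple
roots, so $1-s$ is invertible.
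\item[(b)] Multiplication $N's^{-1}\times N\to Ns^{-1}N$ is an isomorphism
of varieties.
\item[(c)] The common stabilizer of the lowest weight lines of
$V_1,\dots,V_l$ is $\bar B$. Hence an element of $N$ is determined by its
action on the lowest weight vectors.
\end{enumerate}

Let $K=\mathbb C((z))$, fix $q$ with $0<|q|<1$, and put
$(\tau f)(z)=f^\tau(z)=f(qz)$. Denote by $\cG$, $\cN$, $\cN'$ the groups of
$K$-points of $G$, $N$, $N'$. The space $\cC$ of $q$-difference connections
is the set $G(K)$ with the gauge action
\[
g\cdot L=g^\tau Lg^{-1},\qquad g\in\cG .
\]
It contains the cell $\cM=\cN s^{-1}\cN$, which is evidently stable under
$\cN$, and its subset $\cS=\cN's^{-1}$. A connection $L$ defines a
difference operator on each $V_i\otimes K$,
\[
T_Lx=L^{-1}x^\tau,\qquad\text{and}\qquad T_{g\cdot L}=g\,T_L\,g^{-1}.
\]

\begin{theorem}\label{cross}
For every $L\in\cM$ there is exactly one $n\in\cN$ with $n^{-1}\cdot
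L\in\cS$. Thus $\cN$ acts freely on $\cM$, with cross-section $\cS$.
Moreover, there are integers $k_i\geq1$, depending only on $s$, such that
$\bar v_i=s^{k_i}v_i$ is a lowest weight vector and $n$ is determined by
\begin{equation}\label{formula}
n\,\bar v_i=T_L^{k_i}v_i,\qquad i=1,\dots,l .
\end{equation}
\end{theorem}

We prove this in Section \ref{proof}.

The case $G=SL(l+1)$ shows where (\ref{formula}) comes from. Let $N$ be lower
triangular, and choose $s$ so that the $j$-th row of $s^{-1}$ is $-e_{j+1}$
for $j\le l$, where the $e_j$ are the coordinate row vectors. Then $\cS$
consists of companion matrices. If $g^\tau Lg^{-1}$ is such a matrix, the
rows of $g\in\cN$ satisfy $g_1=e_1$ and $g_{j+1}=-g_j^\tau L$. On row vectors
$T_Lx=x^\tau L$, so these rows are, up to sign, $e_1,T_Le_1,\dots,T_L^le_1$.
Formula (\ref{formula}) is therefore a version of the passage from a first
order system to a scalar equation by means of a cyclic vector.

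\section{Poisson structures and reduction}

\subsection{A family of r-matrices}

Let $\mathsf g=\mathfrak g\otimes K$, and define $\mathsf b$, $\mathsf n$,
$\mathsf h$, $\bar{\mathsf n}$ likewise. Let $P_+,P_0,P_-$ be the projections
onto the summands of $\mathsf g=\mathsf n\oplus\mathsf h\oplus\bar{\mathsf
n}$. Choose a nondegenerate invariant symmetric form $(\,,)$ on $\mathfrak
g$, extend it $K$-bilinearly, and put
\[
\la X,Y\ra=\int(X,Y),\qquad\text{where}\quad
\int f=\operatorname{Res}_{z=0}f\,\frac{dz}z .
\]
This form is nondegenerate and $\tau$-invariant, and $\mathsf n^\perp=\mathsf
b$.

The r-matrices of \cite{SS} are indexed by linear operators $\theta$ on
$\mathsf h$ which preserve $\la\,,\ra$, commute with $\tau$, and have
$I-\theta$ invertible. They are given by
\[
r_+=P_++(I-\theta)^{-1}P_0,\qquad r_-=r_+-I,\qquad r=\tfrac12(r_++r_-).
\]
Let $R_s$ be the action of $\Ad s$ on $\mathsf h$. The operator
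\[
\sigma=R_s\tau
\]
is one such $\theta$. Indeed, $I-\sigma$ acts on $z^m\mathfrak h$ as
$1-q^ms$, and by (a) the eigenvalues of $s$ are roots of unity different
from $1$.

\subsection{Brackets of gauge invariant functions}

The gradients $\nabla\varphi,\nabla'\varphi\in\mathsf g$ of a function
$\varphi$ on $\cC$ are defined by requiring that $\la\nabla\varphi,X\ra$ and
$\la\nabla'\varphi,X\ra$ be its derivatives along the tangent vectors $XL$
and $LX$. Thus $\nabla'\varphi=\Ad L^{-1}\nabla\varphi$. We may work with any
class of functions which have gradients, provided it contains the \emph{local
functionals} $\int f(L,L^\tau,\dots,L^{\tau^k})$, where $f$ is a regular
function on $G^{k+1}$ with coefficients in $K$.

The Poisson bracket on $\cC$ attached to $\theta$ is \cite{STS,SS}
\begin{equation}\label{bracket}
\begin{split}
\{\varphi,\psi\}={}&\la r\nabla\varphi,\nabla\psi\ra
+\la r\nabla'\varphi,\nabla'\psi\ra\\
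&-\la\tau r_+\nabla'\varphi,\nabla\psi\ra
-\la r_-\tau^{-1}\nabla\varphi,\nabla'\psi\ra .
\end{split}
\end{equation}
Only this formula will be used. Put
$Z_\varphi=\nabla\varphi-\tau\nabla'\varphi$. Below, \emph{invariant} means
invariant under the gauge action of $\cN$.

\begin{lemma}\label{inv}
Let $\varphi$ be invariant. Then $Z_\varphi\in\mathsf b$, and for every
$\psi$
\begin{equation}\label{short}
\{\varphi,\psi\}=\la Z_\varphi,\nabla\psi\ra+\la\theta A_\varphi,Z_\psi\ra,
\qquad\text{where}\quad A_\varphi=(I-\theta)^{-1}P_0Z_\varphi .
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $\varphi$ along the gauge transformation generated by $X$
is $\la Z_\varphi,\tau X\ra$. It vanishes for $X\in\mathsf n$, so
$Z_\varphi\in\mathsf b$ and $r_-Z_\varphi=\theta A_\varphi$. Since
$\la\nabla\varphi,\nabla\psi\ra=\la\nabla'\varphi,\nabla'\psi\ra$, we may
replace $r$ by $r_+$ in the first term of (\ref{bracket}) and by $r_-$ in the
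second. This gives
\[
\{\varphi,\psi\}=\la r_+Z_\varphi,\nabla\psi\ra
-\la r_-Z_\varphi,\tau\nabla'\psi\ra
=\la Z_\varphi,\nabla\psi\ra+\la r_-Z_\varphi,Z_\psi\ra .\qedhere
\]
\end{proof}

If $\psi$ is also invariant, a gauge transformation by $n\in\cN$ acts on
$\nabla\psi$, $Z_\varphi$, $Z_\psi$ by $\Ad n^\tau$, and so does not change
$P_0Z_\varphi$ or $P_0Z_\psi$. Hence (\ref{short}) is invariant and defines
the bracket on $\cC/\cN$. To say that $\cM/\cN$ is a \emph{Poisson
submanifold} of $\cC/\cN$ means that $\{\varphi,\psi\}$ vanishes on $\cM$
whenever $\varphi$, $\psi$ are invariant and $\psi$ vanishes on $\cM$.

\begin{theorem}\label{main}
The quotient $\cM/\cN\simeq\cS$ is a Poisson submanifold of $\cC/\cN$ if and
only if $\theta=R_s\tau$, that is,
\[
r=\frac12\left(P_+-P_-+\frac{I+R_s\tau}{I-R_s\tau}\,P_0\right).
\]
For this $\theta$ the Hamiltonian vector fields of invariant functions are
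tangent to $\cM$.
\end{theorem}

{\em Remark.} In \cite{SS} the tangency condition serves as the criterion
for a Poisson submanifold. It implies the condition stated above, so
Theorem \ref{main} covers both formulations. $\square$

\subsection{Proof of Theorem \ref{main}}

The identification $\cM/\cN\simeq\cS$ is Theorem \ref{cross}. Let
$L=us^{-1}u'$ with $u,u'\in\cN$. Suppose that $d\psi(L)$ annihilates the
tangent space $\mathsf nL+L\mathsf n$ of $\cM$, as it does when $\psi$
vanishes on $\cM$. Then $\nabla\psi$ and $\nabla'\psi$ lie in $\mathsf b$.
Put $Y=P_0\nabla\psi$. Applying $P_0$ to
\[
\Ad u'\,\nabla'\psi=\Ad s\,\Ad u^{-1}\,\nabla\psi
\]
we find $P_0\nabla'\psi=R_sY$, and hence $P_0Z_\psi=(I-\sigma)Y$. The pairing
of two elements of $\mathsf b$ depends only on their Cartan components. So
for invariant $\varphi$ formula (\ref{short}) becomes
\begin{equation}\label{key}
\{\varphi,\psi\}(L)=\la(I-\theta)A_\varphi,Y\ra
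+\la\theta A_\varphi,(I-\sigma)Y\ra
=\la(\sigma-\theta)A_\varphi,\sigma Y\ra .
\end{equation}
If $\theta=\sigma$, this vanishes. The computation applies to every covector
conormal to $\cM$, so the Hamiltonian field of $\varphi$ is tangent to $\cM$,
and $\cM/\cN$ is a Poisson submanifold.

For the converse we use the following functions, constructed in Section
\ref{constraints}.

\begin{proposition}\label{enough}
For every $Y\in\mathsf h$ there is an invariant local functional $\psi_Y$
such that $\psi_Y=0$ and $P_0\nabla\psi_Y=Y$ on $\cM$.
\end{proposition}

Take $\varphi=\psi_X$ and $\psi=\psi_Y$ in (\ref{key}). Then
$A_\varphi=(I-\theta)^{-1}(I-\sigma)X$ and $\sigma Y$ run independently
through all of $\mathsf h$. If $\cM/\cN$ is a Poisson submanifold, all these
brackets vanish on $\cM$, and therefore $\theta=\sigma$. \qed

\subsection{The periodic lattice}

Replace $K$ by the algebra of functions on $\mathbb Z/d\mathbb Z$, the map
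$\tau$ by the cyclic shift, and $\int$ by the sum over the lattice.

\begin{theorem}
Theorem \ref{cross} holds on the lattice for every $d$. Theorem \ref{main}
holds if $d$ is prime to the order of $s$.
\end{theorem}

\begin{proof}
All proofs are unchanged once we know that $I-\sigma$ is invertible. A vector
fixed by $\sigma$ is fixed by $\sigma^d=R_s^d$, hence by $R_s$, and so is
zero by (a).
\end{proof}

\section{Proof of the cross-section theorem}\label{proof}

\begin{lemma}\label{orbit}
For each $i$ there is $k_i\geq1$ such that $N'$ fixes $s^kv_i$ for $0\le
k<k_i$, and $\bar v_i=s^{k_i}v_i$ is a lowest weight vector.
\end{lemma}

\begin{proof}
Since $1-s$ is invertible, the $s$-orbit of $\beta_i$ sums to zero. Let $k_i$
be the least $k\geq1$ for which the root $s^k\beta_i$ is negative. Then
$-s^{k_i}\beta_i$ is a positive root which $s^{-1}$ makes negative, so it is
some $\beta_j$. Cancelling $1-s$ we get $s^{k_i}\omega_i=-\omega_j$. This
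weight is antidominant, hence it is the lowest weight of $V_i$.

By (a), the roots of $N'$ are
$\gamma_p=-s^{-1}\beta_p=(1-s^{-1})\omega_p$, $p=1,\dots,l$. Let $(\,|\,)$ be
a Euclidean product on weights invariant under the Weyl group. For $0\le
k<k_i$ the root $s^k\beta_i$ is positive, so
\[
(s^k\omega_i\,|\,\gamma_p)=((1-s)s^k\omega_i\,|\,\omega_p)
=(s^k\beta_i\,|\,\omega_p)\geq0 .
\]
Thus $s^k\omega_i+\gamma_p$ is longer than $\omega_i$ and is not a weight of
$V_i$. Consequently $\operatorname{Lie}N'$ annihilates $s^kv_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cross}]
Fix $L\in\cM$. For $n\in\cN$ the element $L^{-1}n^\tau$ lies in $\cN s\cN$,
so by (b) it has a unique factorization
\begin{equation}\label{F}
L^{-1}n^\tau=F(n)\,s\,u,\qquad F(n)\in\cN,\quad u\in\cN'.
\end{equation}
The condition $n^{-1}\cdot L\in\cS$ says that $L^{-1}n^\tau\in n\,s\,\cN'$,
that is, $F(n)=n$. We must show that $F$ has exactly one fixed point.

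Apply (\ref{F}) to the constant vector $s^kv_i$. By Lemma \ref{orbit},
\[
T_L(n\,s^kv_i)=F(n)\,s^{k+1}v_i\qquad(n\in\cN,\ 0\le k<k_i).
\]
Starting from $v_i=nv_i$ and using this $k_i$ times, we obtain
\begin{equation}\label{forget}
T_L^{k_i}v_i=F^{k_i}(n)\,\bar v_i\qquad\text{for every }n\in\cN .
\end{equation}
Let $m=\max_ik_i$. Substituting $F^{m-k_i}(n)$ for $n$ gives $F^m(n)\,\bar
v_i=T_L^{k_i}v_i$ for all $i$, and the right side does not involve $n$. By
(c), the map $F^m$ is constant. Its value $n_0$ satisfies
$F(n_0)=F^m(F(1))=n_0$, and any fixed point $n$ equals $F^m(n)=n_0$. Finally,
(\ref{forget}) with $n=n_0$ is (\ref{formula}).
\end{proof}

{\em Remark.} The proof is valid for any commutative $\mathbb C$-algebra $K$
with an algebra endomorphism $\tau$. It thus covers polynomial and analytic
loops, finite and infinite lattices, and ordinary conjugation
($\tau=\mathrm{id}$). It also shows that $n=F^m(1)$ is a polynomial in
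$L,L^\tau,\dots,L^{\tau^{m-1}}$. $\square$

\section{Gauge invariant constraints}\label{constraints}

It remains to prove Proposition \ref{enough}. We first extend the element $n$
of Theorem \ref{cross} equivariantly to a neighbourhood of $\cM$. The device
is borrowed from Knop's proof of the local structure theorem \cite{Kn}.

Let $\xi_i,\bar\xi_i\in V_i^*$ be the coefficients of the extremal vectors
$sv_i$ and $\bar v_i$ in the weight decomposition. The form $\bar\xi_i$ is
$N$-invariant. For any $L\in\cC$ put
\[
\Psi_i(L)=T_L^{k_i}v_i,\qquad D_i=\bar\xi_i(\Psi_i),\qquad D=D_1\cdots D_l .
\]
These are polynomials in $L$ and its shifts, and $\Psi_i(n\cdot
L)=n\Psi_i(L)$ for $n\in\cN$. Hence $D$ is invariant, and $D=1$ on $\cM$ by
(\ref{formula}). Let $\cU\subset\cC$ be the set where $D$ is invertible.

\begin{lemma}\label{nu}
There is a map $\nu:\cU\to\cN$, polynomial in $L$, its shifts and $D^{-1}$,
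such that $\nu(n\cdot L)=n\,\nu(L)$ for $n\in\cN$.
\end{lemma}

\begin{proof}
Define $\mu(L)\in\mathsf g$ by
\[
(\mu(L),X)=-\sum_i\frac{\bar\xi_i(X\Psi_i(L))}{D_i(L)},\qquad X\in\mathsf g .
\]
Then $\mu(n\cdot L)=\Ad n\,\mu(L)$. The right side vanishes for $X\in\mathsf
n$. For $X\in\mathsf h$ it equals $\sum_i\omega_i(X)$, because the lowest
weights of the $V_i$ are the $-\omega_j$ in some order. So
$\mu(L)\in\rho+\mathsf n$, where $\rho\in\mathfrak h$ is the regular element
dual to $\sum_i\omega_i$. As for any regular element of $\mathfrak h$, the
map $n\mapsto\Ad n\,\rho$ is an isomorphism of varieties
$N\to\rho+\mathfrak n$. Define $\nu(L)$ by $\Ad\nu(L)\,\rho=\mu(L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{enough}]
The $K$-valued functions
\[
c_i(L)=\xi_i\bigl(\nu(L)^{-1}L^{-1}v_i\bigr)
\]
on $\cU$ are invariant by Lemma \ref{nu}. If $L\in\cM$, then for \emph{every}
$n\in\cN$ the vector $n^{-1}L^{-1}v_i$ lies in $\cN sv_i$, so $\xi_i$ takes
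the value $1$ on it. Hence $c_i=1$ on $\cM$, and the variation of $\nu$ does
not contribute to the derivative of $c_i$ at points of $\cM$. For
$X\in\mathsf h$ the derivative of $c_i$ along $XL$ is therefore
$-\omega_i(X)$.

Given $Y\in\mathsf h$, write $(Y,X)=\sum_ia_i\,\omega_i(X)$ for $X\in\mathsf
h$, with $a_i\in K$. Choose $p$ so large that each $D^{p-1}c_i$ is a
polynomial in $L$ and its shifts, and put
\[
\psi_Y=\int D^p\sum_ia_i\,(1-c_i).
\]
The integrand is invariant where $D\neq0$ and is zero where $D=0$, so
$\psi_Y$ is an invariant local functional on all of $\cC$. It vanishes on
$\cM$. There its derivative along $XL$, for $X\in\mathsf h$, is
$\int\sum_ia_i\,\omega_i(X)=\la Y,X\ra$, which means that
$P_0\nabla\psi_Y=Y$.
\end{proof}

{\em Remark.} Lemma \ref{nu} identifies $\cU$ with $\cN\times\nu^{-1}(1)$.
On $\cS$ we have $\Psi_i=\bar v_i$, hence $\mu=\rho$ and $\nu=1$. So
$\nu^{-1}(1)$ is a model of $\cC/\cN$ near $\cM/\cN$ which contains $\cS$,
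and on $\cM$ the map $\nu$ gives the element $n$ of Theorem \ref{cross}.
$\square$

\end{document}
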